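\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Electrorheological fluids with non-monotone flow curves]
{Stationary flows of electrorheological fluids with singular viscosity and non-monotone flow curves.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q35}

\begin{abstract}
We study stationary flows in the model of Hoppe and Litvinov, where the viscosity depends on the rate of strain, on the strength of the electric field, and on the angle between the field and the velocity. For plane flows we prove existence without any monotonicity assumption: the flow curves need only be continuous and of linear growth. Neither the yield stress nor the angle is regularized, and the velocity, stress and pressure satisfy the constitutive equation almost everywhere. The proof constructs, by a category argument, a monotone law all of whose stationary flows also obey the given non-monotone law. In three dimensions we prove existence for all nondecreasing flow curves, and we show that such a reduction to a monotone law is impossible in general.
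\end{abstract}
\maketitle

\section{Introduction}

An electric field aligns the particles of an electrorheological suspension, and the resulting structure resists shear until the flow breaks it. The fluid therefore has a yield stress, and its resistance depends on the direction of motion. The breaking of the structure can even lower the stress: some measured flow curves first fall and then rise as the shear rate grows \cite{CCJ}.

Hoppe and Litvinov \cite{HL} proposed the constitutive equation
\begin{equation}\label{1.1}
\sigma_{ij}=-p\delta_{ij}+2\Big[\frac{b(|E|,\mu)}{(\lambda+I(u))^{1/2}}+\psi(I(u),|E|,\mu)\Big]\eps_{ij}(u).
\end{equation}
Here $\eps(u)$ is the symmetric gradient of the velocity $u$, $I(u)=|\eps(u)|^2$, $E$ is the electric field, $\mu$ is the squared cosine of the angle between $u$ and $E$, and $\lambda\ge0$. The functions $b\ge0$ and $\psi$ are continuous and bounded, and $\inf\psi>0$.

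The existence theorems of \cite{HL} require the function $s\mapsto\psi(s^2,\cdot,\cdot)s$ to be strictly increasing, and the discontinuity of $\mu$ at $u=0$ is removed by a parameter $\alpha>0$. For $\lambda>0$, the mixed problem without inertia is solved in \cite[Theorem 5.1]{HL}. For a true yield stress, $\lambda=0$, a variational inequality is solved if $\psi$ is independent of $I(u)$, or if $\mu$ is replaced by a nonlocal function \cite[Theorems 6.1, 7.1]{HL}. The general case is left open in \cite[Remark 6.1]{HL}. Moreover, for $\lambda=0$ the pressure is found only when there are no rigid zones, and inertia is not treated.

The model has been studied with slip conditions in \cite{HLs,HKLZ} and in cylindrical coordinates in \cite{HLR}. Bingham type fluids are treated in \cite{CF,ZMD}, and fluids described by maximal monotone graphs in \cite{BGMS}. To our knowledge, the known theorems on weak solutions with general data all assume a monotone relation between the stress and the rate of strain. Certain non-monotone relations have been studied numerically \cite{JMPT}.

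Our main result, Theorem \ref{main}, is that \emph{for plane flows the monotonicity assumption can be omitted altogether}. It holds with $\lambda=\alpha=0$ and with the local function $\mu$, in any bounded Lipschitz domain and for any measurable field $E$, and it always provides the pressure. The solution is an ordinary weak solution, not a measure-valued one, and its rate of strain avoids the decreasing parts of the flow curves. The data are arbitrary if inertia is neglected. With inertia, they are of arbitrary size for the Dirichlet problem with zero fluxes, and small for the mixed problem. In three dimensions we obtain existence under the same conditions for nondecreasing flow curves, which settles the case left open in \cite{HL}. We do not settle the three-dimensional problem for non-monotone curves.

Several ideas are borrowed. Replacing a non-monotone flux by a monotone one is the first step in the construction of solutions of forward-backward diffusion equations \cite{H,Z,KY}. There a regular solution of the modified problem is corrected on an open set. Such regularity is not available here, and we apply Baire's theorem to the constitutive laws, rather than to the solutions as in \cite{DM}. This is in the spirit of generic continuity \cite{F} and of generic solvability of perturbed minimization problems \cite{EL}. The difference is that our perturbation disappears from the final equation.

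Section 2 describes the class of fluids, and Section 3 contains two compactness lemmas, based on compensated compactness \cite{M} and on the monotonicity method \cite{LL}. In Section 4 we formulate the problem and solve it for nondecreasing flow curves. In Section 5 the non-monotone parts of a curve are replaced by plateaus of adjustable height. Section 6 contains the principal estimate: suitable small oscillations of the height force oscillations of the rate of strain that are not small. In Section 7 we prove the main theorem and give a three-dimensional counterexample to the reduction on which it rests.

\section{Constitutive equation.}
\subsection{The form of the constitutive equation.}

Let $\Omega\subset\R^n$, $n=2$ or $3$, be a bounded domain with Lipschitz boundary $S$, and let $\R_+=[0,\infty)$. We denote by $\Sigma$ the space of symmetric trace-free $n\times n$ matrices, with scalar product $A:B=\sum A_{ij}B_{ij}$ and norm $|A|$. We set
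\[
P=\{u\in H^1(\Omega)^n:\ \diver u=0\},\qquad P_0=P\cap H^1_0(\Omega)^n .
\]
A fluid is described by a function $\tau(x,m,s)$, where $s$ stands for $|\eps(u)|$ and $m\in[0,1]$ for the angle variable. The stress deviator $T$ satisfies
\begin{equation}\label{law}
\begin{cases}
T=\tau(x,m,|\eps(u)|)\,\eps(u)/|\eps(u)| &\text{where }\eps(u)\ne0,\\
|T|\le\tau(x,m,0)&\text{where }\eps(u)=0.
\end{cases}
\end{equation}
Equation \eqref{1.1}, with a given measurable field $E$, corresponds to
\begin{equation}\label{HLtau}
\tau(x,m,s)=2b(|E(x)|,m)\frac{s}{(\lambda+s^2)^{1/2}}+2\psi(s^2,|E(x)|,m)s,
\end{equation}
where the fraction is $1$ if $\lambda=0$. In a frame moving with constant velocity $\check u$, the angle is given by
\begin{equation}\label{HLmu}
\mu(x,z)=\frac{((z+\check u)\cdot E(x))^2}{|z+\check u|^2|E(x)|^2},\qquad z\notin Z=\{-\check u\}.
\end{equation}
Where $E=0$ the viscosity does not depend on the angle, and we put $\mu=0$. We require
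\begin{equation}\label{angle}
m(x)=\mu(x,u(x))\quad\text{where }u(x)\notin Z.
\end{equation}
The gradient of a Sobolev function vanishes almost everywhere on each level set. Hence
\begin{equation}\label{level}
\eps(u)=0\quad\text{a.e. on }\{x:\ u(x)\in Z\}.
\end{equation}
Thus, where the angle is undefined, \eqref{law} says only that $|T|$ does not exceed the yield stress for some value of the angle.

\subsection{Assumptions on the flow curves.}

Fix $0<a_1\le a_2$. Let $\cC$ be the set of continuous functions $c:\R_+\to\R_+$ such that
\begin{equation}\label{growth}
a_1s\le c(s)\le a_2(1+s),\qquad s\in\R_+ .
\end{equation}
With locally uniform convergence, $\cC$ is a separable metric space. We assume throughout:
\begin{description}
\item[(H1)] $\tau:\Omega\times[0,1]\times\R_+\to\R_+$ is measurable in $x$ and continuous in $(m,s)$, and $\tau(x,m,\cdot)\in\cC$ for all $x,m$.
\item[(H2)] $Z\subset\R^n$ contains at most one point, and $\mu:\Omega\times(\R^n\setminus Z)\to[0,1]$ is measurable in $x$ and continuous in $z$.
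\end{description}
These conditions hold for \eqref{HLtau}, \eqref{HLmu} with any $\lambda\ge0$. The regularized function $\mu$ of \cite{HL} satisfies (H2) with $Z=\emptyset$.

A function satisfying (H1) is called a \emph{flow function}. It is \emph{monotone} if it is nondecreasing in $s$. By a \emph{triple} $(u,T,m)$ we mean $u\in P$, $T\in L_2(\Omega;\Sigma)$ and a measurable $m:\Omega\to[0,1]$. A triple \emph{obeys} $\tau$ if \eqref{law} and \eqref{angle} hold almost everywhere. Note that \eqref{law} implies
\begin{equation}\label{coer}
T:\eps(u)\ge a_1|\eps(u)|^2,\qquad |T|\le a_2(1+|\eps(u)|).
\end{equation}

\section{Auxiliary results.}

We use the fact that the divergence, as a map of $H^1_0(\Omega)^n$ onto the functions of $L_2(\Omega)$ with zero mean, has a bounded right inverse \cite[Chapter I, \S2]{GR}. For $R>0$ let $\cT_R$ be the set of $T\in L_2(\Omega;\Sigma)$ such that
\begin{equation}\label{TR}
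\Big|\int_\Omega T:\eps(w)\,dx\Big|\le R\|w\|_{L_4},\qquad w\in P_0 .
\end{equation}
This set is weakly closed.

\begin{lem}\label{divcurl}
Let $u_k\wto u$ in $P$, $T_k\wto T$ in $L_2(\Omega;\Sigma)$, and $T_k\in\cT_R$. Then, for every $\zeta\in C_0^\infty(\Omega)$,
\begin{equation}\label{prod}
\int_\Omega\zeta\,T_k:\eps(u_k)\,dx\to\int_\Omega\zeta\,T:\eps(u)\,dx .
\end{equation}
\end{lem}

\begin{proof}
The functions $v_k=u_k-u$ tend to zero in $L_4$. So $\diver(\zeta v_k)=\nabla\zeta\cdot v_k$ tends to zero in $L_2$, and it has zero mean. Choose $z_k\to0$ in $H^1_0(\Omega)^n$ with the same divergence, and put $w_k=\zeta v_k-z_k\in P_0$. Then $w_k\to0$ in $L_4$ and $\eps(w_k)-\zeta\eps(v_k)\to0$ in $L_2$. By \eqref{TR}, $\int\zeta T_k:\eps(v_k)\,dx\to0$, and \eqref{prod} follows.
\end{proof}

\begin{lem}\label{closed}
Let $g_k$, $g$ be monotone flow functions such that, for each $x$, $g_k(x,\cdot,\cdot)\to g(x,\cdot,\cdot)$ locally uniformly in $[0,1]\times(0,\infty)$. Let the triples $(u_k,T_k,m_k)$ satisfy \eqref{law} with $g_k$ in place of $\tau$. Suppose that
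\[
u_k\wto u\text{ in }P,\qquad T_k\wto T\text{ in }L_2,\qquad m_k\to\mu(x,u)\text{ a.e. on }\{u\notin Z\},
\]
and that \eqref{prod} holds either for $\zeta=1$ or for all $\zeta\in C_0^\infty(\Omega)$. Then $(u,T,m)$ obeys $g$ for some $m$.
\end{lem}

\begin{proof}
Put $D_k=\eps(u_k)$, $D=\eps(u)$, $\Omega_0=\{u\in Z\}$ and $G_k(x,m,s)=\int_0^sg_k(x,m,r)\,dr$. Define $G$ from $g$ in the same way. By \eqref{growth}, $G_k(x,\cdot,\cdot)\to G(x,\cdot,\cdot)$ locally uniformly in $[0,1]\times\R_+$. The function $Y\mapsto G_k(x,m_k,|Y|)$ is convex on $\Sigma$, and \eqref{law} means that $T_k$ is a subgradient of it at $D_k$.

Let $\Xi_k=g_k(x,m_k,|D|)D/|D|$ where $D\ne0$, and $\Xi_k=0$ elsewhere. This is a subgradient of the same function at $D$. Adding the two subgradient inequalities, we get for $Y\in L_2(\Omega;\Sigma)$
\begin{equation}\label{sub}
G_k(x,m_k,|Y|)\ge G_k(x,m_k,|D|)+\Xi_k:(D_k-D)+T_k:(Y-D_k).
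\end{equation}
Set
\[
H(x,s)=G(x,\mu(x,u(x)),s)\ \text{ off }\Omega_0,\qquad H(x,s)=\max_{0\le y\le1}G(x,y,s)\ \text{ on }\Omega_0 .
\]
By \eqref{level} and dominated convergence, $\Xi_k$ converges strongly in $L_2$, and $G_k(x,m_k,|D|)\to H(x,|D|)$ in $L_1$. The left-hand side of \eqref{sub} is at most $a_2(|Y|+|Y|^2)$, and its upper limit is at most $H(x,|Y|)$ almost everywhere. Multiply \eqref{sub} by a function $\zeta\ge0$ for which \eqref{prod} is assumed, and integrate. Fatou's lemma gives
\[
\int_\Omega\zeta\,[H(x,|Y|)-H(x,|D|)-T:(Y-D)]\,dx\ge0 .
\]
Take $Y$ equal to a constant matrix on an arbitrary measurable set and to $D$ elsewhere, and let the constant run through a countable dense subset of $\Sigma$. We find that $T(x)$ is a subgradient of $H(x,|\cdot|)$ at $D(x)$ for almost all $x$.

Off $\Omega_0$ this is \eqref{law} for $g$, with $m=\mu(x,u)$. On $\Omega_0$ we have $D=0$, so that
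\[
|T|\le\lim_{s\to0}H(x,s)/s=\max_{0\le y\le1} g(x,y,0).
\]
There we take for $m(x)$ the least point at which this maximum is attained. It is a measurable function of $x$.
\end{proof}

\section{The stationary problem.}
\subsection{Formulation of the problem.}

Let $S_1\ne\emptyset$ and $S_2$ be disjoint open subsets of $S$ with $\overline S_1\cup\overline S_2=S$. The velocity is prescribed on $S_1$ as the trace of a function $\tilde u\in P$. A surface force $F\in L_2(S_2)^n$ acts on $S_2$, and a volume force $K\in L_2(\Omega)^n$ acts in $\Omega$. Set
\[
X=\{w\in H^1(\Omega)^n:\ w|_{S_1}=0\},\qquad V=X\cap P,\qquad \|w\|_X=\|\eps(w)\|_{L_2}.
\]
By Korn's inequality, this norm is equivalent on $X$ to the norm of $H^1$. For a constant density $\rho\ge0$ we write
\[
q(u,v,w)=\rho\int_\Omega((u\cdot\nabla)v)\cdot w\,dx,\qquad (f,w)=\int_\Omega K\cdot w\,dx+\int_{S_2}F\cdot w\,ds .
\]
The problem is to find a triple $(u,T,m)$ and a function $p\in L_2(\Omega)$ such that
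\begin{gather}
u-\tilde u\in V,\qquad (u,T,m)\text{ obeys }\tau,\label{P1}\\
\int_\Omega(T:\eps(w)-p\diver w)\,dx+q(u,u,w)=(f,w),\qquad w\in X.\label{P2}
\end{gather}
Put $d=\|\tilde u\|_{H^1}^{1/2}+\|\tilde u\|_{H^1}+\|f\|_{X^*}$. We consider data satisfying one of the following conditions.
\begin{description}
\item[(D1)] $\rho d\le\kappa_0$, where $\kappa_0>0$ is a constant, fixed below, that depends only on $\Omega$, $S_1$, $a_1$, $a_2$. In particular, the data are arbitrary if $\rho=0$.
\item[(D2)] $S_1=S$, and the flux of $\tilde u$ through each connected component of $S$ is zero. There is no restriction on $\rho$ or $d$.
\end{description}

\subsection{Existence theorem for nondecreasing flow curves.}

\begin{thm}\label{mono}
Let $n=2$ or $3$. Suppose that {\rm(H1)}, {\rm(H2)} and one of the conditions {\rm(D1)}, {\rm(D2)} hold, and that $\tau$ is monotone. Then problem \eqref{P1}, \eqref{P2} has a solution.
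\end{thm}

\begin{proof}
If $d=0$, the state of rest is a solution. Let $d>0$. Put
\[
g_k(x,m,s)=\min\{\tau(x,m,s),(a_1+k)s\},\qquad
\mu_k(x,z)=\mu(x,z)\min\{1,k\operatorname{dist}(z,Z)\},
\]
with $\mu_k=0$ on $Z$, and $\mu_k=\mu$ if $Z=\emptyset$. Since $g_k(x,m,0)=0$, relation \eqref{law} for $g_k$ with $m=\mu_k(x,u)$ defines a continuous map $u\mapsto T_k[u]$ from $P$ into $L_2(\Omega;\Sigma)$.

Let $V_k$ be increasing finite-dimensional subspaces with dense union in $V$. We seek $u_k=\tilde u+v_k$, $v_k\in V_k$, such that
\begin{equation}\label{gal}
\int_\Omega T_k[u_k]:\eps(w)\,dx+q(u_k,u_k,w)-(f,w)=0,\qquad w\in V_k .
\end{equation}
For $v\in V$ and $u=\tilde u+v$, \eqref{coer} and Young's inequality give
\begin{equation}\label{apr}
\int_\Omega T_k[u]:\eps(v)\,dx-(f,v)\ge\frac{a_1}4\|v\|_X^2-C_1d^2 .
\end{equation}
Here and in the next paragraph, $C_i$ depend only on $\Omega$, $S_1$, $a_1$, $a_2$.

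Choose $C_2$ so that the right-hand side of \eqref{apr} equals $d^2$ for $\|v\|_X=C_2d$. On this sphere $|q(u,u,v)|\le C_3\rho d^3$. We set $\kappa_0=1/C_3$, so that $|q(u,u,v)|\le d^2$ under (D1).

Under (D2), the Leray--Hopf lemma \cite[Chapter IV, Lemma 2.3]{GR} allows us to change $\tilde u\in P$, keeping its trace, so that $|q(v,\tilde u,v)|\le\frac{a_1}8\|v\|_X^2$ for all $v\in V$. Since $q(u,v,v)=0$ in this case,
\[
|q(u,u,v)|\le\frac{a_1}8\|v\|_X^2+C(\rho,\tilde u)\|v\|_X .
\]

In both cases there is a sphere in $V$, independent of $k$, on which the left-hand side of \eqref{gal} with $w=v_k$ is nonnegative. By Brouwer's theorem, \eqref{gal} has a solution in the corresponding ball. Along a subsequence, $u_k\wto u=\tilde u+v$ in $P$, $u_k\to u$ in $L_4$ and almost everywhere, and $T_k=T_k[u_k]\wto T$ in $L_2$. Hence
\begin{equation}\label{limit}
\int_\Omega T:\eps(w)\,dx+q(u,u,w)-(f,w)=0,\qquad w\in V .
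\end{equation}
Moreover,
\[
\int_\Omega T_k:\eps(v_k)\,dx=(f,v_k)-q(u_k,u_k,v_k)\to(f,v)-q(u,u,v)=\int_\Omega T:\eps(v)\,dx .
\]
So \eqref{prod} holds with $\zeta=1$. Lemma \ref{closed}, with $m_k=\mu_k(x,u_k)$, gives \eqref{P1}.

The range of $\diver:X\to L_2(\Omega)$ contains all functions with zero mean and is therefore closed. The kernel is $V$. By the closed range theorem, \eqref{limit} implies \eqref{P2} for some $p\in L_2(\Omega)$.
\end{proof}

\begin{rem}\label{VI}
Let $\rho=0$, and let $\tau$ be given by \eqref{HLtau} with $\lambda=0$. By \eqref{law}, $T-2\psi\eps(u)$ is a subgradient of $2b|\cdot|$ at $\eps(u)$. So every solution of \eqref{P1}, \eqref{P2} satisfies, for all $w\in V$,
\[
2\int_\Omega b(|E|,m)\big(|\eps(u+w)|-|\eps(u)|\big)dx+2\int_\Omega\psi(I(u),|E|,m)\,\eps(u):\eps(w)\,dx\ge(f,w).
\]
For $Z=\emptyset$ this is the general variational inequality of \cite[Section 4]{HL}, whose solvability was left open in \cite[Remark 6.1]{HL}.
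\end{rem}

\section{A weighted rule of equal areas.}

We now associate with any curve $c\in\cC$ a family of nondecreasing curves depending on a parameter $\vartheta\in\R$. The value $\vartheta=0$ gives Maxwell's rule of equal areas. Write $y^\pm=\max(\pm y,0)$. For $t\in\R$ let $M(c,\vartheta,t)$ be the set of points at which the function
\[
\Phi_{\vartheta,t}(s)=\int_0^s\big[\exp(\vartheta)\,(c(r)-t)^+-(c(r)-t)^-\big]\,dr,\qquad s\in\R_+,
\]
attains its minimum. We write $M(t)$ when $c$ and $\vartheta$ are fixed. These sets have the following properties.
\begin{description}
\item[(M1)] $M(t)$ is a nonempty compact subset of $[0,t^+/a_1]$, and the relation $s\in M(c,\vartheta,t)$ is closed in $(c,\vartheta,t,s)$.
\item[(M2)] If $0\in M(t)$, then $t\le c(0)$. If $s\in M(t)$ and $s>0$, then $c(s)=t$, and $c$ is not strictly decreasing in any neighbourhood of $s$.
\item[(M3)] If $t<t'$, then $\max M(t)\le\min M(t')$.
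\end{description}
Indeed, $\Phi$ is jointly continuous and is strictly increasing for $s>t^+/a_1$, which gives (M1). The derivative $\Phi'_{\vartheta,t}$ is continuous and has the sign of $c-t$, which gives (M2). Finally, $\Phi_{\vartheta,t}-\Phi_{\vartheta,t'}$ is strictly increasing, and its value at a point of $M(t)$ does not exceed its value at a point of $M(t')$. This gives (M3).

Define
\[
\Gamma(c,\vartheta,s)=\sup\{t:\ \min M(c,\vartheta,t)\le s\},\qquad s\in\R_+ .
\]

\begin{lem}\label{Gamma}
The function $\Gamma$ is continuous on $\cC\times\R\times\R_+$. The curve $\Gamma(c,\vartheta,\cdot)$ is nondecreasing and belongs to $\cC$, and $\Gamma(c,\vartheta,0)\le c(0)$. The number $t=\Gamma(c,\vartheta,s)$ satisfies
\begin{equation}\label{conv}
\min M(c,\vartheta,t)\le s\le\max M(c,\vartheta,t),
\end{equation}
and for $s>0$ it is the only number that does.
\end{lem}

\begin{proof}
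Monotonicity is clear. By (M1), the set in the definition of $\Gamma$ contains $a_1s$. By (M2), it is bounded above by $\max_{[0,s]}c$. This proves \eqref{growth} and the bound at $s=0$. Approaching $t=\Gamma(c,\vartheta,s)$ from below and from above and using (M1), we obtain \eqref{conv}. If two numbers $t<t'$ satisfy \eqref{conv}, then $s\in M(t)\cap M(t')$ by (M3). For $s>0$ this contradicts (M2).

Let $(c_k,\vartheta_k,s_k)\to(c,\vartheta,s)$. The numbers $t_k=\Gamma(c_k,\vartheta_k,s_k)$ are bounded, so we may assume that $t_k\to t$, and we must show that $t=\Gamma(c,\vartheta,s)$. By (M1), $t$ satisfies \eqref{conv}, which settles the case $s>0$. For $s=0$ it gives $t\le\Gamma(c,\vartheta,0)$. Suppose that $t<t'<\Gamma(c,\vartheta,0)$. Then $M(c,\vartheta,t')=\{0\}$ by (M3), and so $r_k=\min M(c_k,\vartheta_k,t')\to0$. For large $k$ we have $t'>t_k$, hence $r_k>0$ and $c_k(r_k)=t'$. In the limit $c(0)=t'<\Gamma(c,\vartheta,0)$, a contradiction.
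\end{proof}

Consider the set
\[
O=\{(c,\vartheta,s):\ s\notin M(c,\vartheta,\Gamma(c,\vartheta,s))\}.
\]
By (M2), the new curve agrees with $c$ at every $s>0$ for which $(c,\vartheta,s)\notin O$. The next lemma shows that on $O$ it has plateaus that rise with $\vartheta$.

\begin{lem}\label{plateau}
The set $O$ is open. If $(c,\vartheta,s)\in O$, then $s>0$, the function $\Gamma(c,\vartheta,\cdot)$ is constant near $s$, and $\Gamma(c,\vartheta',s)>\Gamma(c,\vartheta,s)$ for all $\vartheta'>\vartheta$.
\end{lem}

\begin{proof}
Openness follows from (M1) and the continuity of $\Gamma$. Let $t=\Gamma(c,\vartheta,s)$. By \eqref{conv}, $s_1=\min M(t)<s<\max M(t)$. By the uniqueness in Lemma \ref{Gamma}, $\Gamma(c,\vartheta,\cdot)=t$ between these two points.

Since $\Phi_{\vartheta,t}(s)>\Phi_{\vartheta,t}(s_1)$, we have $\int_{s_1}^s(c-t)^+dr>0$. Therefore, for $s'\ge s$,
\[
\Phi_{\vartheta',t}(s')-\Phi_{\vartheta',t}(s_1)\ge(\exp\vartheta'-\exp\vartheta)\int_{s_1}^{s'}(c-t)^+dr>0 .
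\]
Thus $\max M(c,\vartheta',t)<s$. By (M3) the same holds with any smaller number in place of $t$, and \eqref{conv} gives $\Gamma(c,\vartheta',s)>t$.
\end{proof}

\section{Plane flows on an oscillating plateau.}

In this section $n=2$, so that $\Sigma$ is a Euclidean plane. The sign $\perp$ denotes rotation through a right angle, in $\R^2$ or in $\Sigma$. We fix numbers $s_0>2\gamma>0$. All constants $C$, $C_*$, $C_i$ depend only on $a_1$, $a_2$, $s_0$, $\gamma$.

\subsection{A pointwise inequality.}

\begin{lem}\label{point}
Let $c\in\cC$ be nondecreasing and equal to a constant $L$ on $[s_0-2\gamma,s_0+2\gamma]$. Let $T,D\in\Sigma$ satisfy $T=c(|D|)D/|D|$ if $D\ne0$, and $|T|\le c(0)$ if $D=0$. Let $e\in\Sigma$, $|e|=1$, and $|\bar s-s_0|\le\gamma$. Then
\[
|T:e-L|+(T:e^\perp)^2+(D:e^\perp)^2\le CQ,\qquad Q=(T-Le):(D-\bar se).
\]
\end{lem}

\begin{proof}
Write $D=s\nu$, $T=t\nu$ with $|\nu|=1$ and $s,t\ge0$. Then $a_1s\le t\le a_2(1+s)$. With $\omega=1-\nu:e\in[0,2]$ we have
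\[
Q=(t-L)(s-\bar s)+(t\bar s+Ls)\omega .
\]
The first term is nonnegative, and $t=L$ if $|s-\bar s|\le\gamma$. As $\bar s>\gamma$, it follows that
\[
Q\ge\gamma(|t-L|+t\omega)\ge\gamma|T:e-L| .
\]
Next, $(T:e^\perp)^2+(D:e^\perp)^2\le2(t^2+s^2)\omega\le Ct^2\omega$. Put $t_1=2a_2(1+2s_0)$. If $t\le t_1$, then $t^2\omega\le t_1Q/\gamma$. If $t>t_1$, then $t-L\ge t/2$ and $s-\bar s\ge t/(2a_2)$, so that $t^2\omega\le8a_2Q$.
\end{proof}

\subsection{The principal estimate.}

Every element of $\Sigma$ is a simple shear in suitable coordinates. On a plateau, the fluid responds strongly to a change of height in layers parallel to this shear. The direction of the shear is not known in advance, so we superpose layers in many directions. For $N\ge2$ and $k\in\N$ put
\[
\xi_j=\Big(\cos\frac{\pi j}{2N},\sin\frac{\pi j}{2N}\Big),\qquad \chi_{jk}(x)=\cos(k\,\xi_j\cdot x),\qquad
h_{Nk}=\frac1{N^2}\sum_{j=1}^N\chi_{jk}.
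\]
Although $|h_{Nk}|\le1/N$, the constant in the following lemma does not depend on $N$.

\begin{lem}\label{key}
Fix $N\ge2$ and $R>0$, and let $k\to\infty$ along a sequence of integers. Let $(u_k,T_k,m_k)$ obey monotone flow functions $g_k$, with $T_k\in\cT_R$ and
\[
u_k\wto\bar u\text{ in }P,\qquad \|\eps(u_k-\bar u)\|_{L_2}\le\eta .
\]
Let $A\subset\Omega$ be a compact set on which $\big||\eps(\bar u)|-s_0\big|\le\gamma$ and
\begin{equation}\label{height}
g_k(x,m_k(x),s)=\ell_k(x)+h_{Nk}(x)\quad\text{for }|s-s_0|\le2\gamma,
\end{equation}
where $\ell_k$ converges strongly in $L_2(A)$. Then $\mes A\le C_*\eta^2$.
\end{lem}

\begin{proof}
1) \emph{Amplitudes of the oscillations.} Put $D_k=\eps(u_k)$ and $\bar D=\eps(\bar u)$. On $A$ put
\[
e=\bar D/|\bar D|,\qquad L_k=\ell_k+h_{Nk},\qquad Q_k=(T_k-L_ke):(D_k-\bar D).
\]
By Lemma \ref{point}, $Q_k\ge0$. By \eqref{coer}, $T_k$ is bounded in $L_2$. We pass to a subsequence along which $N^2\int_AQ_k\,dx$ tends to a number $W\ge0$, and
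\[
T_k\wto\bar T,\qquad \chi_{jk}D_k\wto D^j,\qquad \chi_{jk}T_k\wto T^j\qquad\text{in }L_2(\Omega;\Sigma),\quad j=1,\dots,N .
\]
By the Riemann--Lebesgue lemma,
\begin{equation}\label{RL}
\chi_{jk}\to0,\qquad\chi_{ik}\chi_{jk}\to\tfrac12\delta_{ij}\qquad\text{weakly* in }L_\infty(\Omega).
\end{equation}
If $y_k$ is bounded in $L_2(A)$ and $\chi_{jk}y_k\wto y^j$, then $\sum_j\|y^j\|^2\le\liminf\|y_k\|^2$. This follows from \eqref{RL} and the Cauchy inequality, on taking the scalar product of $y_k$ with $\sum_j\chi_{jk}y^j$. We apply it to $D_k-\bar D$, $D_k:e^\perp$ and $T_k:e^\perp$. With Lemma \ref{point} we obtain
\begin{equation}\label{bessel}
\sum_j\int_A|D^j|^2dx\le\eta^2,\qquad
N^2\sum_j\int_A\big[(D^j:e^\perp)^2+(T^j:e^\perp)^2\big]dx\le C_1W .
\end{equation}

2) \emph{Directions of the amplitudes.} Let
\[
e_j=\frac{\xi_j\otimes\xi_j^\perp+\xi_j^\perp\otimes\xi_j}{\sqrt2}
=\frac1{\sqrt2}\begin{pmatrix}-\sin\frac{\pi j}N&\cos\frac{\pi j}N\\[2pt] \cos\frac{\pi j}N&\sin\frac{\pi j}N\end{pmatrix}.
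\]
These are unit elements of $\Sigma$, and the lines $\R e_j$ divide $\Sigma$ into equal angles $\pi/N$. We claim that
\begin{equation}\label{dir}
D^j=z_je_j\ \text{ with scalar functions }z_j,\qquad T^j:e_j=0 .
\end{equation}
Let $\zeta\in C_0^\infty(\Omega)$. The function $\chi_{jk}$ is constant in the direction $\xi_j^\perp$, and $u_k$ converges strongly in $L_2$. Hence
\[
\int_\Omega\zeta\chi_{jk}\,\xi_j^\perp\cdot D_k\xi_j^\perp\,dx=-\int_\Omega\chi_{jk}(\xi_j^\perp\cdot\nabla\zeta)(\xi_j^\perp\cdot u_k)\,dx\to0 .
\]
So $\xi_j^\perp\cdot D^j\xi_j^\perp=0$. As $D^j$ is symmetric and trace-free, this proves the first assertion. For the second, take $w_k=k^{-2}(\nabla(\zeta\chi_{jk}))^\perp\in P_0$ in \eqref{TR}. Uniformly in $\Omega$,
\[
w_k=O(1/k),\qquad \eps(w_k)=-2^{-1/2}\zeta\chi_{jk}e_j+O(1/k).
\]
Therefore $\int\zeta\,T^j:e_j\,dx=0$.

3) \emph{Lower bound for $W$.} Split $A$ into measurable sets $A_1,\dots,A_N$ such that on $A_j$ the angle between the lines $\R e$ and $\R e_j$ is at most $\pi/(2N)$. By \eqref{dir},
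\[
|T^j:e|\le\tan\frac\pi{2N}\,|T^j:e^\perp|\le\frac2N|T^j:e^\perp|\quad\text{on }A_j .
\]
We use \eqref{RL}, the inequality $|T_k:e-L_k|\le CQ_k$, and \eqref{bessel}. They give
\begin{align*}
\tfrac12\mes A&=\lim_{k}N^2\sum_j\int_{A_j}\chi_{jk}L_k\,dx\\
&\le CW+N^2\sum_j\int_{A_j}T^j:e\,dx\le CW+2(C_1W\mes A)^{1/2}.
\end{align*}
Consequently,
\begin{equation}\label{lower}
\mes A\le C_2W .
\end{equation}

4) \emph{Upper bound for $W$.} Let $\zeta\in C_0^\infty(\Omega)$, $0\le\zeta\le1$, and $\zeta=1$ on $A$. Since $T_k:D_k\ge0$, Lemma \ref{divcurl} gives
\[
\limsup\int_AT_k:D_k\,dx\le\int_\Omega\zeta\,\bar T:\bar D\,dx .
\]
As $A$ is compact, we can let $\zeta$ tend pointwise to its characteristic function. Thus $\limsup\int_AT_k:(D_k-\bar D)\,dx\le0$. Also $\int_A\ell_k\,e:(D_k-\bar D)\,dx\to0$. The remaining term of $Q_k$ is $-h_{Nk}\,e:(D_k-\bar D)$, and so
\begin{equation}\label{upper}
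W\le-\sum_j\int_Ae:D^j\,dx\le\sum_j\int_A|z_j|\,dx .
\end{equation}
Put $\alpha_j=|e_j:e^\perp|$, and let $J\ge1$. By \eqref{bessel} and \eqref{dir},
\[
\sum_j\int_A(N^2\alpha_j^2+J^2)z_j^2\,dx\le C_1W+J^2\eta^2 .
\]
The number $\alpha_j$ is the sine of the angle between $\R e_j$ and $\R e$. On either side of $\R e$, number the lines $\R e_j$ by $i=0,1,\dots$ in order of increasing angle, up to the angle $\pi/2$. The $i$-th angle is at least $\pi i/N$, so its sine is at least $2i/N$. Hence, everywhere on $A$,
\[
\sum_j\frac1{N^2\alpha_j^2+J^2}\le2\sum_{i=0}^\infty\frac1{4i^2+J^2}\le\frac4J .
\]
Now \eqref{upper}, the Cauchy inequality and \eqref{lower} yield
\[
W^2\le\frac{4\mes A}J\,(C_1W+J^2\eta^2)\le\frac{4C_1C_2}J\,W^2+4C_2J\,W\eta^2 .
\]
Take $J=\max(1,8C_1C_2)$. Then $W\le8C_2J\eta^2$, and the lemma follows from \eqref{lower}.
\end{proof}

\section{Problem for the fluid with arbitrary flow curves.}
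\subsection{Reduction to a monotone law.}

Let $\Theta$ be the Banach space of bounded functions $\theta:\Omega\times[0,1]\to\R$ that are measurable in $x$ and continuous in $m$, with the supremum norm. For $\theta\in\Theta$ put
\[
g_\theta(x,m,s)=\Gamma\big(\tau(x,m,\cdot),\theta(x,m),s\big).
\]
The map $(x,m)\mapsto\tau(x,m,\cdot)\in\cC$ is measurable in $x$ and continuous in $m$. By Lemma \ref{Gamma}, $g_\theta$ is a monotone flow function. If $\theta_k\to\theta$ in $\Theta$, then $g_{\theta_k}(x,\cdot,\cdot)\to g_\theta(x,\cdot,\cdot)$ locally uniformly for each $x$.

\begin{thm}\label{select}
Let $n=2$, and suppose that {\rm(H1)}, {\rm(H2)} hold. There is a dense $G_\delta$ set $\Theta_0\subset\Theta$ with the following property. If $\theta\in\Theta_0$, the triple $(u,T,m)$ obeys $g_\theta$, and $T\in\cT_R$ for some $R$, then $(u,T,m)$ obeys $\tau$. Moreover, for almost all $x$, the number $|\eps(u)(x)|$ lies in no open interval of $(0,\infty)$ on which $\tau(x,m(x),\cdot)$ is strictly decreasing.
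\end{thm}

Note that $\Theta_0$ does not depend on the forces, the boundary conditions or the density.

\begin{proof}
1) \emph{Choice of $\Theta_0$.} For a closed ball $B\subset P$ and $R\in\N$, let $\Theta(B,R)$ be the set of $\theta$ such that some triple with $u\in B$ and $T\in\cT_R$ obeys $g_\theta$. This set is closed. Indeed, let $\theta_k\to\theta$, with corresponding triples $(u_k,T_k,m_k)$. Along a subsequence, $u_k\wto u\in B$, $u_k\to u$ almost everywhere, and $T_k\wto T\in\cT_R$. Then $m_k\to\mu(x,u)$ almost everywhere on $\{u\notin Z\}$, and Lemmas \ref{divcurl} and \ref{closed} apply.

Let $B$ run through the balls with rational radii and centres in a countable dense subset of $P$. Let $\Theta_0$ be the complement of the union of the boundaries of all the sets $\Theta(B,R)$. The boundary of a closed set is closed and nowhere dense, so $\Theta_0$ is a dense $G_\delta$ set by Baire's theorem.

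Fix $\theta\in\Theta_0$ and a triple $(u,T,m)$ that obeys $g_\theta$, with $T\in\cT_R$, $R\in\N$. If one of our balls $B$ contains $u$, then $\theta$ is an interior point of $\Theta(B,R)$. This gives the following stability property.
\begin{description}
\item[(S)] For every $\eta>0$ there is $\kappa>0$ such that, whenever $\|\theta'-\theta\|\le\kappa$, some triple $(u',T',m')$ with $T'\in\cT_R$ and $\|u'-u\|_{H^1}\le\eta$ obeys $g_{\theta'}$.
\end{description}
We shall deduce from (S) that
\begin{equation}\label{goal}
\big(\tau(x,m(x),\cdot),\,\theta(x,m(x)),\,|\eps(u)(x)|\big)\notin O\quad\text{a.e. in }\Omega .
\end{equation}

2) \emph{Localization.} Suppose that \eqref{goal} fails on a set of positive measure. There $\eps(u)\ne0$ by Lemma \ref{plateau}, and so $u\notin Z$ almost everywhere on this set by \eqref{level}. For rational $m_0\in[0,1]$ and $s_0>2\gamma>0$, put $\Lambda=[0,1]\cap[m_0-\gamma,m_0+\gamma]$. Let $\Omega_1$ be the set of $x$ at which
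\begin{equation}\label{near}
u(x)\notin Z,\qquad |\mu(x,u(x))-m_0|<\gamma,\qquad \big||\eps(u)(x)|-s_0\big|<\gamma,
\end{equation}
and
\begin{equation}\label{box}
(\tau(x,y,\cdot),\theta(x,y)+r,s)\in O\quad\text{for all }y\in\Lambda,\ |r|\le\gamma,\ |s-s_0|\le2\gamma .
\end{equation}
This set is measurable, because \eqref{box} says that the distance to the complement of $O$ has a positive minimum over a compact set of $(y,r,s)$. Since $O$ is open, these countably many sets cover almost all of the set where \eqref{goal} fails. We fix $m_0,s_0,\gamma$ so that $\mes\Omega_1>0$.

For $x\in\Omega_1$, $y\in\Lambda$, $|r|\le\gamma$, put
\[
\ell(x,y,r)=\Gamma(\tau(x,y,\cdot),\theta(x,y)+r,s_0).
\]
This function is measurable in $x$ and continuous in $(y,r)$. By \eqref{box} and Lemma \ref{plateau}, it is strictly increasing in $r$, and it does not change if $s_0$ is replaced by any $s$ with $|s-s_0|\le2\gamma$.

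3) \emph{Choice of the parameters.} Let $C_*$ be the constant of Lemma \ref{key}. Choose $\eta>0$ so small that
\begin{equation}\label{eta}
4C_*\eta^2<\tfrac12\mes\Omega_1,
\end{equation}
and that every $\bar u\in P$ with $\|\bar u-u\|_{H^1}\le\eta$ satisfies \eqref{near}, in place of $u$, on a subset of $\Omega_1$ of measure greater than $\frac34\mes\Omega_1$. This is possible because the conditions \eqref{near} are open, and a sequence converging in $H^1$ has a subsequence converging almost everywhere together with its gradients.

Let $\kappa\le\gamma$ correspond to $\eta$ by (S). The measurable function
\[
\beta(x)=\min_{y\in\Lambda}\,\min_{\pm}\,|\ell(x,y,\pm\kappa)-\ell(x,y,0)|
\]
is positive on $\Omega_1$. Fix $N\ge2$ so that the set $\Omega_2=\{x\in\Omega_1:\beta(x)\ge1/N\}$ has measure greater than $\frac34\mes\Omega_1$.

4) \emph{The perturbation.} Since $|h_{Nk}|\le1/N$, for $x\in\Omega_2$ and $y\in\Lambda$ the equation
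\begin{equation}\label{rk}
\ell(x,y,r)=\ell(x,y,0)+h_{Nk}(x)
\end{equation}
has a unique solution $r=r_k(x,y)\in[-\kappa,\kappa]$. It is measurable in $x$ and continuous in $y$. Extend it to $y\in[0,1]$ by its value at the nearest point of $\Lambda$, and put $r_k=0$ for $x\notin\Omega_2$. Then $r_k\in\Theta$ and $\|r_k\|\le\kappa$. By (S), there are triples $(u_k,T_k,m_k)$ that obey $g_k=g_{\theta+r_k}$, with $T_k\in\cT_R$ and $\|u_k-u\|_{H^1}\le\eta$.

Along a subsequence, $u_k\wto\bar u$ in $P$ and $u_k\to\bar u$ almost everywhere. We have $\|\bar u-u\|_{H^1}\le\eta$ and $\|\eps(u_k-\bar u)\|_{L_2}\le2\eta$. The subset $\Omega_3$ of $\Omega_2$ on which $\bar u$ satisfies \eqref{near} has measure greater than $\frac12\mes\Omega_1$. At almost every $x\in\Omega_3$ we have $m_k(x)\to\mu(x,\bar u(x))$, and so $m_k(x)\in\Lambda$ for large $k$. Hence there are a number $k_0$ and a compact set $A\subset\Omega_3$ such that
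\[
\mes A>\tfrac12\mes\Omega_1,\qquad m_k\in\Lambda\text{ on }A\text{ for all }k\ge k_0 .
\]
By \eqref{rk}, condition \eqref{height} holds on $A$ with $\ell_k(x)=\ell(x,m_k(x),0)$. These functions are uniformly bounded and converge almost everywhere, hence in $L_2(A)$. Lemma \ref{key} gives $\mes A\le4C_*\eta^2$, contrary to \eqref{eta}. This proves \eqref{goal}.

5) \emph{Conclusion.} Where $\eps(u)\ne0$, \eqref{goal} and (M2) show that $g_\theta(x,m,|\eps(u)|)=\tau(x,m,|\eps(u)|)$, and that $\tau(x,m,\cdot)$ is not strictly decreasing near $|\eps(u)|$. Where $\eps(u)=0$, Lemma \ref{Gamma} gives $|T|\le g_\theta(x,m,0)\le\tau(x,m,0)$.
\end{proof}

\subsection{Existence theorem.}

\begin{thm}\label{main}
Let $\Omega$ be a bounded Lipschitz domain in $\R^2$. Suppose that {\rm(H1)}, {\rm(H2)} and one of the conditions {\rm(D1)}, {\rm(D2)} hold. Then, without any monotonicity assumption on $\tau$, problem \eqref{P1}, \eqref{P2} has a solution. The solution can be chosen so that, for almost all $x$, the number $|\eps(u)(x)|$ lies in no open interval of $(0,\infty)$ on which $\tau(x,m(x),\cdot)$ is strictly decreasing.
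\end{thm}

\begin{proof}
Take $\theta\in\Theta_0$. The flow function $g_\theta$ is monotone and has the same constants $a_1,a_2$ as $\tau$. By Theorem \ref{mono}, the problem with $g_\theta$ in place of $\tau$ has a solution $(u,T,m)$, $p$. For $w\in P_0$, equation \eqref{P2} reads
\[
\int_\Omega T:\eps(w)\,dx=\int_\Omega(K-\rho(u\cdot\nabla)u)\cdot w\,dx,
\]
and $K-\rho(u\cdot\nabla)u\in L_{4/3}(\Omega)^2$. So $T\in\cT_R$ for some $R$, and Theorem \ref{select} applies.
\end{proof}

\begin{rem}
For plane flows, Theorem \ref{main} covers \eqref{1.1} with any $\lambda\ge0$, with the exact or the regularized angle, and with any bounded continuous $b\ge0$ and $\psi$ such that $\inf\psi>0$. Of the inequalities in the conditions (C1)--(C3) of \cite{HL}, only the upper and lower bounds on $\psi$ remain. By Remark \ref{VI}, the same is true for the variational inequality.
\end{rem}

\subsection{On three-dimensional flows.}

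The restriction $n=2$ cannot be removed from Theorem \ref{select}, nor from the last assertion of Theorem \ref{main}. Take $Z=\emptyset$, $\mu=0$, and
\begin{equation}\label{ex}
\tau(s)=\varphi(s)s,\qquad \varphi(s)=1+1.1\min\{(1-s)^+,\,0.03\}.
\end{equation}
On the interval $(0.97,1)$ we have $\tau'(s)=2.1-2.2s<0$.

\begin{thm}\label{three}
Let $n=3$, $S_1=S$, $K=0$, $\rho=0$, and let $\tau$ be given by \eqref{ex}. Let $\tilde u(x)=s_*ex$, where $e=6^{-1/2}\operatorname{diag}(2,-1,-1)$ and $0.97<s_*<1$. Then $u=\tilde u$ is the only velocity that solves \eqref{P1}, \eqref{P2}. Consequently, there is no monotone flow function $g$ such that every triple that obeys $g$, with $T\in\bigcup_R\cT_R$, also obeys $\tau$.
\end{thm}

\begin{proof}
The function $\tilde u$, with a constant stress, is a solution. Let $u=\tilde u+v$ be any solution, and extend $v\in P_0$ by zero to $\R^3$. Its Fourier transform satisfies $\hat v(\xi)\cdot\xi=0$. The matrix $e-(2\sqrt6)^{-1}\mathrm{Id}$ has the eigenvalues $\pm(3/8)^{1/2}$. Therefore $|\hat v\cdot e\xi|^2\le\frac38|\xi|^2|\hat v|^2$, and Plancherel's theorem gives
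\[
\|e:\eps(v)\|_{L_2}^2\le\tfrac38\|\nabla v\|_{L_2}^2=\tfrac34\|v\|_X^2 .
\]
Take $w=v$ in \eqref{P2}. We have $\int e:\eps(v)\,dx=0$, $\varphi\ge1$, and $|\varphi(|\eps(u)|)-\varphi(s_*)|\le1.1|\eps(v)|$. Hence
\begin{align*}
0&=\int_\Omega\varphi(|\eps(u)|)\,|\eps(v)|^2dx+s_*\int_\Omega\big[\varphi(|\eps(u)|)-\varphi(s_*)\big]\,e:\eps(v)\,dx\\
&\ge\Big(1-1.1\frac{\sqrt3}2\Big)\|v\|_X^2 .
\end{align*}
The coefficient is positive, so $v=0$.

Suppose that $g$ has the stated property. By Theorem \ref{mono}, the problem for $g$ has a solution. This solution obeys $\tau$, so its velocity is $\tilde u$, and $g(x,0,s_*)=\tau(s_*)$ almost everywhere. Applied to two values of $s_*$, this contradicts the monotonicity of $g$.
\end{proof}

\begin{rem}
Theorem \ref{three} is not an example of nonexistence. It shows that a three-dimensional flow can be forced onto a decreasing part of the flow curve. Whether problem \eqref{P1}, \eqref{P2} is solvable for every flow function when $n=3$ remains open.
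\end{rem}

\end{document}
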